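\documentclass[10pt]{article}

\usepackage[top=3cm,bottom=3cm,left=4cm,right=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\title{A Short Proof of the Density Formulas for\\ Shifted and Affine Eisenstein Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\def\vF{\mathbb{F}}
\def\vZ{\mathbb{Z}}
\def\vQ{\mathbb{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Micheli
and Schnyder on the natural density of integer polynomials that satisfy
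Eisenstein's criterion after a shift, and of its affine analogue.
For polynomials of height at most $B$, the Chinese remainder theorem handles the
primes up to a multiple of $\log B$.
All other primes are dismissed at once by counting the prime factors of a single
integer.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Eisenstein's criterion deduces the irreducibility over $\vQ$ of a polynomial
$f\in\vZ[x]$ from divisibility properties of its coefficients.
The density of the polynomials to which it applies was found by
Dubickas~\cite{Dub} in the monic case and by Heyman and Shparlinski~\cite{HS1}
in general.
When the criterion fails for $f(x)$, it may still succeed for $f(x+i)$, and this
led Heyman and Shparlinski~\cite{HS2} to two further questions.

\begin{question}\label{qu:shifted}
	What proportion of the integer polynomials of degree $n$ satisfy the criterion
	after a suitable substitution $x\mapsto x+i$?
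\end{question}

\begin{question}\label{qu:affine}
	What is the proportion if every substitution $x\mapsto (ax+b)/(cx+d)$ with
	integer $a,b,c,d$ is allowed?
\end{question}

Both were answered by Micheli and Schnyder~\cite{MS}.
Their proof computes $p$-adic measures and combines them by the local to global
principle of Poonen and Stoll~\cite[Lemma~20]{PS}.
The main work is to show that the primes $p>M$ are negligible when first the
height bound $B$ and then $M$ tend to infinity.
For this they obtain $p=O(B^2)$ from the divisibility of the discriminant by
$p^{n-1}$, make one count for $M<p\le 2B$ and another for $p>2B$, and sum the
second using the prime number theorem.

Later treatments over function fields~\cite{Mic} and number fields~\cite{MSTW}
also go through a local to global principle, with Ekedahl's sieve~\cite{Eke} as
the tool for the primes $p>M$.
The division into medium and large primes then takes place inside the proof of
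the sieve (see~\cite[Lemma~5.1]{Poo} and~\cite[Section~2]{Mic}).

In this paper we answer both questions by a direct count in which there are no
medium primes and only $B$ tends to infinity.
We cut the primes once, at a point $z$ of order $\log B$.
The conditions at the primes $p\le z$ have a common modulus $o(B)$, so the
Chinese remainder theorem applies to them.
For the primes $p>z$, we fix all coefficients of $f$ except the constant one.
Only $O(z/\log z)$ primes then remain possible, and each accounts for a
proportion $O(1/z)$ of the constant terms.
Their total contribution is therefore $O(1/\log z)$.
We need no $p$-adic measure, local to global principle, sieve theorem or
divisibility of discriminants.
The only estimate on primes behind Theorems~\ref{thm:shifted}
and~\ref{thm:affine} is a weak form of Chebyshev's bound, whose two-line proof
is included.

The ingredients have the following sources.
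A logarithmic cutoff is the first step of Hooley's simple sieve~\cite{Hoo}; see
\cite[Section~2]{LX} for its use alongside Ekedahl's sieve.
Fixing all variables but one and counting the prime factors of an eliminant is
how Ekedahl and Poonen treat the primes larger than the side of the box.
The bound on the number of prime factors above the logarithm is familiar from
the minimal order of Euler's function~\cite[Section~22.9]{HW}.
The content of the local Lemmas~\ref{lem:local} and~\ref{lem:affine} is due
to~\cite{MS}, and we reprove it more briefly; that only the shift modulo $p$
matters is already in~\cite[Lemma~1]{HS2}.
What we add is the observation that the argument for large primes works all the
way down to Hooley's cutoff, so that nothing is left in between.

\section{Notation}
\label{sec:notation}

Throughout, $n\ge 2$ is fixed, $p$ is a prime, $B$ is a large integer, and
logarithms are taken to base $2$.
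We regard $f(x)=\sum_{j=0}^n\alpha_jx^j$ as the point
$(\alpha_0,\dots,\alpha_n)$ of $\vZ^{n+1}$.
Congruences between polynomials are meant coefficientwise.

\begin{definition}
	The set $E_p$ of \emph{$p$-Eisenstein} polynomials of degree $n$ consists of
	those $f\in\vZ^{n+1}$ for which
	\[
		p\nmid\alpha_n,\qquad p\mid\alpha_j\ \text{ for } 0\le j<n,\qquad
		p^2\nmid\alpha_0.
	\]
\end{definition}

\begin{definition}
	For $U\subseteq\vZ^{n+1}$ put
	\[
		\rho_B(U)=\frac{\abs[\big]{U\cap[-B,B[^{n+1}}}{(2B)^{n+1}}.
	\]
	The \emph{natural density} of $U$ is $\rho(U)=\lim_{B\to\infty}\rho_B(U)$,
	provided that the limit exists.
	We say that $U$ has \emph{local density $s$ at $p$} if it is a union of residue
	classes modulo $p^2$, and these form a proportion $s$ of all $p^{2(n+1)}$
	classes.
\end{definition}

The conditions defining $E_p$ concern separate coefficients, so its local
density at $p$ is
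\begin{equation}\label{eq:Ep}
	\frac{p-1}{p}\cdot\frac{1}{p^{n-1}}\cdot\frac{p-1}{p^2}
	=\frac{(p-1)^2}{p^{n+2}}.
\end{equation}

\section{Shifted Eisenstein Polynomials}
\label{sec:shifted}

In this section we answer Question~\ref{qu:shifted}, beginning with a single
prime.

\begin{definition}
	Let $\overline E_p$ be the set of $f\in\vZ^{n+1}$ such that $f(x+i)\in E_p$ for
	some $i\in\vZ$.
	The elements of $\overline E=\bigcup_p\overline E_p$ are the \emph{shifted
	Eisenstein} polynomials of degree $n$.
\end{definition}

Written out, the condition $f(x+i)\in E_p$ says that
\begin{equation}\label{eq:criterion}
	p\nmid\alpha_n,\qquad f(x)\equiv\alpha_n(x-i)^n \pmod p,\qquad p^2\nmid f(i).
\end{equation}

\begin{lemma}\label{lem:local}
	The set $\overline E_p$ has local density $(p-1)^2/p^{n+1}$ at $p$.
\end{lemma}
\begin{proof}
	Suppose that \eqref{eq:criterion} holds.
	Then $i$ is the only root of $f$ modulo $p$.
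	Moreover $p\mid f'(i)$ because $n\ge2$, so for every $k\in\vZ$
	\[
		f(i+kp)\equiv f(i)+kpf'(i)\equiv f(i)\pmod{p^2}.
	\]
	Thus the shifts that work for $f$ form exactly one residue class modulo $p$,
	and $\overline E_p$ is the disjoint union of the $p$ sets
	$\{f : f(x+i)\in E_p\}$ with $0\le i<p$.
	A shift permutes the residue classes of polynomials modulo $p^2$, so each of
	these sets has the local density~\eqref{eq:Ep}.
\end{proof}

From now on we put
\[
	z=\tfrac19\log B,\qquad\text{so that}\qquad B=2^{9z}.
\]
The primes up to $z$ give the main term.

\begin{lemma}\label{lem:small}
	For each prime $p$, let $U_p\subseteq\vZ^{n+1}$ have local density $s_p$ at
	$p$. Then
	\[
		\lim_{B\to\infty}\rho_B\Big(\bigcup_{p\le z}U_p\Big)=1-\prod_p(1-s_p).
	\]
\end{lemma}
\begin{proof}
	Let $Q=\prod_{p\le z}p^2$.
	We bound $Q$ by the classical argument of Chebyshev and Erd\H{o}s.
	The product of the primes $p$ with $m<p\le 2m$ divides $\binom{2m}{m}\le4^m$.
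	Letting $m=1,2,4,\dots$ run over the powers of two up to $z$, whose sum is less
	than $2z$, we get $\prod_{p\le z}p\le4^{2z}$.
	Hence $Q\le 2^{8z}=B^{8/9}$.

	By the Chinese remainder theorem, the complement $V$ of $\bigcup_{p\le z}U_p$
	consists of $Q^{n+1}\prod_{p\le z}(1-s_p)$ residue classes modulo $Q$.
	Each class has between $(2B/Q-1)^{n+1}$ and $(2B/Q+1)^{n+1}$ points in
	$[-B,B[^{n+1}$.
	Since $Q/B\to0$, it follows that
	\[
		\rho_B(V)=(1+o(1))\prod_{p\le z}(1-s_p).
	\]
	As $B\to\infty$, the finite product decreases to the infinite one, whose value
	may be zero.
\end{proof}

The key step is that all other primes can be treated together.

\begin{lemma}\label{lem:large}
	Let $n\ge3$, and let $B$ be so large that $z>n$. Then
	\[
		\rho_B\Big(\bigcup_{p>z}\overline E_p\Big)\le\frac1B+\frac{54}{\log z}.
	\]
\end{lemma}
\begin{proof}
	Consider the integer
	\[
		h=(n-1)\alpha_{n-1}^2-2n\alpha_n\alpha_{n-2},
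	\]
	which does not involve $\alpha_0$ because $n\ge3$.
	If $f\in\overline E_p$ with $p>z$, then comparing coefficients
	in~\eqref{eq:criterion} gives
	\[
		\alpha_{n-1}\equiv-n\alpha_ni,\qquad
		\alpha_{n-2}\equiv\tbinom n2\alpha_ni^2,\qquad
		\alpha_0\equiv\alpha_n(-i)^n \pmod p.
	\]
	The first two congruences show that $p\mid h$.
	Since $p\nmid n\alpha_n$, the first and the third show that $\alpha_n$ and
	$\alpha_{n-1}$ determine $\alpha_0$ modulo $p$.

	The polynomials with $h=0$ form a proportion at most $1/B$ of $[-B,B[^{n+1}$,
	since either $\alpha_n=0$, or $\alpha_{n-2}$ is determined by $\alpha_n$ and
	$\alpha_{n-1}$.

	Now fix $\alpha_1,\dots,\alpha_n\in[-B,B[$ with $h\ne0$, and let $k$ be the
	number of primes $p>z$ dividing $h$. Then
	\[
		z^k\le\abs{h}\le3nB^2\le B^3=2^{27z},\qquad\text{so}\qquad
		k\le\frac{27z}{\log z}.
	\]
	Each of these primes allows at most $2B/z+1\le4B/z$ of the $2B$ values of
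	$\alpha_0$.
	Together they allow a proportion at most $2k/z\le54/\log z$.
\end{proof}

\begin{theorem}[{\cite[Theorem~9]{MS}}]\label{thm:shifted}
	For every $n\ge3$, the natural density of $\overline E$ exists and equals
	\[
		\rho(\overline E)=1-\prod_p\left(1-\frac{(p-1)^2}{p^{n+1}}\right).
	\]
\end{theorem}
\begin{proof}
	By Lemma~\ref{lem:large} we have
	$\rho_B(\overline E)=\rho_B\big(\bigcup_{p\le z}\overline E_p\big)+o(1)$.
	By Lemmas~\ref{lem:local} and~\ref{lem:small}, this tends to the stated value.
\end{proof}

In degree $2$, the primes up to $z$ already account for almost all polynomials.

\begin{proposition}[{\cite[Proposition~10]{MS}}]\label{prop:two}
	If $n=2$, then $\rho(\overline E)=1$.
\end{proposition}
\begin{proof}
	Here the local densities are $s_p=(p-1)^2/p^3\ge1/(4p)$.
	Since $\sum_p1/p$ diverges, $\prod_p(1-s_p)=0$, and Lemma~\ref{lem:small} gives
	$\rho_B(\overline E)\ge\rho_B\big(\bigcup_{p\le z}\overline E_p\big)\to1$.
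\end{proof}

\begin{remark}
	For $n\ge3$, the proof yields only the rate of convergence $O(1/\log\log B)$.
	A separate treatment of the medium primes would improve the rate, but the
	density itself does not require it.
\end{remark}

\section{Affine Eisenstein Polynomials}
\label{sec:affine}

Question~\ref{qu:affine} needs no new estimate, only a description of the local
sets.

\begin{definition}
	To $f\in\vZ^{n+1}$ we attach the binary form
	$F(x,y)=\sum_{j=0}^n\alpha_jx^jy^{n-j}$.
	For any integer matrix $A=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$,
	invertible or not, put
	\[
		(f*A)(x)=F(ax+b,cx+d).
	\]
	This is the polynomial $(cx+d)^nf\big(\frac{ax+b}{cx+d}\big)$.
	Let $\widetilde E_p$ be the set of $f$ of degree $n$ such that $f*A\in E_p$ for
	some $A$.
	The elements of $\widetilde E=\bigcup_p\widetilde E_p$ are the \emph{affine
	Eisenstein} polynomials of degree $n$.
\end{definition}

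We write $f^*(x)=F(1,x)$ for the reciprocal of $f$, obtained by reversing the
coefficient vector, and put $E_p^*=\{f : f^*\in E_p\}$.

\begin{lemma}\label{lem:affine}
	The set $\widetilde E_p$ is the disjoint union of $\overline E_p$ and $E_p^*$.
\end{lemma}
\begin{proof}
	On $\overline E_p$ the coefficient $\alpha_n$ is prime to $p$, while on $E_p^*$
	it is divisible by $p$ exactly once.
	So the two sets are disjoint and consist of polynomials of degree $n$.
	They lie in $\widetilde E_p$, since shifts and the reciprocal are of the form
	$f\mapsto f*A$.

	Conversely, let $f*A=\sum_j\beta_jx^j\in E_p$.
	The form attached to $f*A$ is $G(v)=F(Av)$.
	If $p\nmid s$, then $G(s,t)\equiv\beta_ns^n\not\equiv0\pmod p$, and if
	$p\mid s$, then $G(s,t)\equiv\beta_0t^n\pmod{p^2}$. Hence
	\begin{equation}\label{eq:values}
		p^2\nmid G(v)\qquad\text{for all } v\in\vZ^2\setminus p\vZ^2.
	\end{equation}
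	As $Av\in p\vZ^2$ implies $p^n\mid G(v)$, the matrix $A$ has trivial kernel
	modulo $p$.
	It therefore has an inverse $A'$ modulo $p^2$, and
	$F\equiv G\circ A'\pmod{p^2}$.
	It follows that $F$ also satisfies~\eqref{eq:values}, and that
	$F\equiv\beta_nL^n\pmod p$ for a nonzero linear form $L$ over $\vF_p$.

	If $L$ is a multiple of $x-iy$ for some $i\in\vZ$, then \eqref{eq:criterion}
	holds, because $p^2\nmid F(i,1)=f(i)$.
	Otherwise $L$ is a multiple of $y$, and then $f^*\in E_p$, because
	$p^2\nmid F(1,0)=f^*(0)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~19]{MS}}]\label{thm:affine}
	For every $n\ge3$, the natural density of $\widetilde E$ exists and equals
	\[
		\rho(\widetilde E)=1-\prod_p\left(1-\frac{(p+1)(p-1)^2}{p^{n+2}}\right).
	\]
\end{theorem}
\begin{proof}
	The map $f\mapsto f^*$ permutes the coordinates, so it preserves local
	densities and $\rho_B$.
	By \eqref{eq:Ep} and Lemmas~\ref{lem:local} and~\ref{lem:affine}, the set
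	$\widetilde E_p$ thus has local density $(p+1)(p-1)^2/p^{n+2}$ at $p$.
	Moreover, if $f\in\widetilde E_p$, then $f$ or $f^*$ lies in $\overline E_p$.
	Hence Lemma~\ref{lem:large} gives
	\[
		\rho_B\Big(\bigcup_{p>z}\widetilde E_p\Big)
		\le2\rho_B\Big(\bigcup_{p>z}\overline E_p\Big)\longrightarrow0,
	\]
	and Lemma~\ref{lem:small} with $U_p=\widetilde E_p$ finishes the proof.
\end{proof}

\begin{remark}
	For $n=2$, Proposition~\ref{prop:two} and the inclusion
	$\overline E\subseteq\widetilde E$ give $\rho(\widetilde E)=1$.
\end{remark}

\end{document}
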